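\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\HH{{\mathscr H}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\OO{{\mathcal O}}
\def\an{{\mathrm{an}}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{rmk}[thm]{Remark}

\title{On the Fuchs theorem for nonlinear differential equations\\ over $p$-adic polyannuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Robba condition forces linearity. If the solutions of an algebraic differential equation over a $p$-adic field converge on a disc which does not depend on the initial values, then they all satisfy one linear differential equation. The order and the number of unknowns are arbitrary. We deduce that an affine scheme with an integrable connection over a $p$-adic polyannulus which satisfies the Robba condition embeds horizontally in a linear one, and we extend the $p$-adic Fuchs theorem and the $p$-adic local monodromy theorem to such schemes. We also show that an algebraic vector field on an affine variety is $p$-adically complete only if it is locally nilpotent.
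\end{abstract}

\section*{Introduction}

Fix a complete nonarchimedean field $K$ of characteristic $0$ and residue characteristic $p$. A linear differential equation on an annulus over $K$ satisfies the Robba condition if its solutions converge on every generic disc. The $p$-adic Fuchs theorem of Christol and Mebkhout \cite{CM} transforms such an equation into one with constant coefficients in $t\,d/dt$, provided that its exponent has non-Liouville differences. Dwork found a second proof \cite{Dwo}. The theorem was carried over to polyannuli by Gachet \cite{Gac} and Wang \cite{Wan1}, and the condition on the exponent was weakened in \cite{Ked2,Wan1}. Shiho \cite{Shi}, Kedlaya \cite{Ked3} and Wang \cite{Wan2} studied it in families.

These works enlarge the base of the equation and keep its fibers linear. But the Robba condition makes sense for any differential equation. It says that no solution becomes singular inside a generic disc, whatever its initial values are. So it is a $p$-adic form of the absence of movable singularities, the condition studied over $\mathbb C$ by L.~Fuchs and Painlev\'e. Over $\mathbb C$ many nonlinear equations have only entire solutions, for example those for the Weierstrass $\sigma$-function and for the $\tau$-function of the first Painlev\'e equation. Already the classification of complete polynomial vector fields on $\mathbb C^2$ is a difficult theorem \cite{Bru}.

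Earlier work on nonlinear $p$-adic equations concerns local convergence \cite{Lut,SS}, the continuation of a given solution \cite{DR}, and special equations, such as the first order equations treated by value distribution in \cite{BE}. On the algebraic side, a vector field whose flow is polynomial in the initial values is locally finite \cite{BM,CZ}. This does not apply to our situation, because the Robba condition only gives a flow which is entire in the initial values, and affine space has many transcendental $p$-adic automorphisms. We know of no earlier structure theorem in arbitrary order.

Our main result is Theorem \ref{main}. Let $A$ be a finitely generated reduced algebra over a $p$-adic differential field, with a derivation $D$, and let $f\in A$. \emph{If the Taylor series of $f$ converges on a fixed disc for all initial values, then $f$ satisfies a linear differential equation over the base field.} In fact it is enough that the radius of convergence decays more slowly than every negative power of the size of the initial values. We deduce that a nonlinear system over a polyannulus satisfies the Robba condition if and only if it is a closed subsystem of a linear system which does (Theorem \ref{embedding}). The Fuchs theorem and the local monodromy theorem for nonlinear systems follow (Theorem \ref{fuchs}, Corollary \ref{monodromy}).

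The proof sends the initial values to infinity and rescales the independent variable, as in Painlev\'e's $\alpha$-method \cite{Pai}. We show that the resulting limit functions are $p$-adically entire. By Scanlon's quantifier elimination for valued differential fields \cite{Sca}, they form a definable set. If that set contained infinitely many powers $\sigma^n$, it would also contain a negative power, which is not entire. This gives a uniform bound for the index of the largest term of the Taylor series at infinity. An induction on dimension, ending with the compactness of a Berkovich space, then shows that every limit function is a polynomial. It follows that the poles of the $D^nf$ at infinity have bounded order. The reductions to quasi-linear equations in Proposition \ref{transfer} and Lemma \ref{over} use a classical device (see \cite{SS,ADH}).

Poles count as singularities here, and we do not treat equations whose solutions are only meromorphic. The non-Liouville hypothesis is not needed for linearity. It enters the normal form of Theorem \ref{fuchs} just as it does in the linear case.

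Section 1 collects facts on radii of convergence and on valued differential fields. Section 2 defines limit functions and proves that they are entire. Section 3 studies Taylor series for absolute values of residue characteristic $0$. Section 4 proves the linearity theorem, and Section 5 applies it to polyannuli.

\subsection*{Notations}
\begin{enumerate}
\item Besides $K$, we fix a complete nonarchimedean field $F$ of mixed characteristic $(0,p)$ with a bounded derivation $\partial$, which may be zero. We normalize $|p|=1/p$.
\item For an element $y$ of a differential field over $F$, we write $F\langle y\rangle$ for the differential field which it generates. We call $y$ differentially algebraic if $F\langle y\rangle$ has finite transcendence degree over $F$.
\item For a polynomial $P$ in $Y_0,\dots,Y_m$ we put $P[y]=P(y,y',\dots,y^{(m)})$. For $\alpha\in\ZZ_{\ge0}^{m+1}$, $P_\alpha$ is the divided partial derivative, so that
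$$P[y+z]=\sum_\alpha P_\alpha[y]\prod_i (z^{(i)})^{\alpha_i}.$$
We write $|\alpha|=\sum\alpha_i$, and $\mathbf 1_i$ for the $i$-th unit vector.
\item Two kinds of absolute values occur. The $p$-adic ones extend that of $F$. The auxiliary ones are trivial on $F$, so they have residue characteristic $0$.
\end{enumerate}

\section{Preliminaries}

We introduce two convergence conditions, reduce them to the case of one scalar equation, and recall Scanlon's theorem.

\subsection{$D$-algebras and radii of convergence}

\begin{defn}
A \emph{$D$-algebra} is a finitely generated $F$-algebra $A$ with a derivation $D$ extending $\partial$. It is a \emph{$D$-domain} if $A$ is a domain. A \emph{point} of $A$ is a multiplicative seminorm $x$ on $A$ extending the absolute value of $F$; its completed residue field is $\HH(x)$. Given generators $a_i$ of $A$, put $\|x\|=\max_i\{1,|a_i(x)|\}$. For $f\in A$, let $\rad(f,x)$ be the radius of convergence of
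$$\sum_{n\ge0}\frac{(D^nf)(x)}{n!}\,\tau^n .$$
We consider the following conditions on $f$.
\begin{itemize}
\item[(U)] For every $\epsilon>0$ there is $c>0$ such that $\rad(f,x)\ge c\|x\|^{-\epsilon}$ for all points $x$.
\item[(E)] We have $\partial=0$, and $\rad(f,x)=\infty$ for all points $x$.
\end{itemize}
\end{defn}

The series is the value of $f$ along the solution with initial value $x$. Clearly (E) implies (U). We will often use that minimal primes of $A$ are stable under $D$, since the characteristic is $0$.

\begin{lem}\label{basic}
\begin{enumerate}
\item For each point $x$ there is $C$ such that $|(D^nf)(x)|=O(C^n)$ for every $f\in A$.
\item The elements satisfying {\rm(U)} form an $F$-subalgebra stable under $D$. If $\partial=0$, the same holds for {\rm(E)}.
\item Both conditions are independent of the generators and are preserved by homomorphisms of $D$-algebras.
\item Let $A'\subset A$ be $D$-domains. If $f\in A'$ satisfies one of the conditions in $A$, then it satisfies it in $A'[1/e]$ for some nonzero $e\in A'$.
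\end{enumerate}
\end{lem}
\begin{proof}
For 1, lift $D$ to the polynomial ring on the generators. The lift is bounded for the Gauss norm of radius $\|x\|$. Assertion 2 holds because Taylor expansion is a differential homomorphism and $\partial$ is bounded. For 3, if a point $x$ restricts to $x'$ under a homomorphism, then $\|x'\|\le C\|x\|^k$ with $C,k$ independent of $x$.

For 4, let $A''$ be the image of $A$ in the quotient of $A\otimes_{A'}\Frac A'$ by a maximal ideal. For suitable $e$, the ring $A''[1/e]$ is a finite extension of $A'[1/e]$. So every point $x'$ of $A'[1/e]$ extends to $A''[1/e]$ and gives a point $x$ of $A$. The integral equations of the generators give $\|x\|\le C\|x'\|^k$.
\end{proof}

\begin{defn}\label{mono}
Let $f$ be differentially algebraic over $F$. Let $m$ be minimal such that $f,Df,\dots,D^mf$ are algebraically dependent, and let $P$ be their irreducible relation. Then $P_{\mathbf 1_m}[f]\ne0$. For a multiple $e\in F[Y_0,\dots,Y_m]$ of $P_{\mathbf 1_m}$ with $e[f]\neq0$, the ring
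$$A_f=F[f,\dots,D^mf,1/e[f]]$$
is a $D$-domain. We call it a \emph{monogenic algebra} of $f$.
\end{defn}

Differential $F$-homomorphisms from $A_f$ to a differential ring correspond to elements $y$ such that $P[y]=0$ and $e[y]$ is a unit. By Lemma \ref{basic}, if $f$ satisfies (U) or (E) in some $D$-domain, then it does so in some monogenic algebra.

\subsection{Valued differential fields}

A derivation $\delta$ of a valued field $(E,v)$ is \emph{contractive} if $v(\delta a)\ge v(a)$ for all $a$. It then induces a derivation of the residue field, also written $\delta$. In this subsection the residue characteristic is $0$. We regard $E$ as a structure with three sorts: the differential field, the differential residue field and the value group.

Let VDF be the theory of such fields with the following properties. The residue field is differentially closed. The value group is nonzero and divisible, and every value is the value of a constant. Finally, if $P$ and $a$ are integral, $v(P[a])>0$ and $\min_iv(P_{\mathbf 1_i}[a])=0$, then $P[b]=0$ for some $b$ with $v(b-a)>0$.

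\begin{thm}[{\cite[Theorem 7.1]{Sca}; see \cite[Introduction and \S1.1]{Rid}}]\label{scanlon}
Every valued field of residue characteristic $0$ with a contractive derivation embeds in a model of {\rm VDF}. The theory {\rm VDF} eliminates quantifiers in the three-sorted language.
\end{thm}

If $k$ is differentially closed, the Puiseux field $k\{\!\{w\}\!\}=\bigcup_qk((w^{1/q}))$, with $\delta$ acting on coefficients, is a model of VDF. The last axiom is checked one coefficient at a time, by solving linear differential equations in $k$.

We also use two standard facts \cite{Mar}. Differentially closed fields of characteristic $0$ eliminate quantifiers. Every differential field of characteristic $0$ has a differentially closed extension which is differentially algebraic over it.

\section{Limit functions}

In this section $A$ is a $D$-algebra and $g\in A$. We define the limits of $g$ under rescaling, and we study them when $g$ satisfies (U).

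\subsection{Definability}

Give $F(w)$ the $w$-adic valuation, trivial on $F$, and the derivation $\delta$ with $\delta w=0$ and $\delta a=w\,\partial a$ for $a\in F$. This derivation is contractive. The residue field is $F$ with the zero derivation.

\begin{defn}
A \emph{scaling field} is an extension $E$ of the valued differential field $F(w)$ whose derivation $\delta$ is contractive. We put $D=w^{-1}\delta$ on $E$; this extends $\partial$. Suppose that $\varphi:A\to E$ is an $F$-homomorphism commuting with $D$, and that $c\in E^\times$ satisfies $\delta c=0$ and $v(c)=v(\varphi(g))$. Then we call the residue of $\varphi(g)/c$ a \emph{limit} of $g$ in $E$.
\end{defn}

A limit is nonzero. It is differentially algebraic over $F$, because its derivatives are residues of elements of the finitely generated field $F(w,c,\varphi(A))$.

Let $k$ be a differentially closed field containing $F$ among its constants, and choose $\sigma\in k$ with $\delta\sigma=1$. Then $k\{\!\{w\}\!\}$ is a scaling field through
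\begin{equation}\label{iota}
\iota:F\longrightarrow k[[w]],\qquad \iota(a)=\sum_{n\ge0}\frac{\partial^na}{n!}(w\sigma)^n .
\end{equation}

\begin{lem}\label{formula}
There is a Boolean combination $\lambda_g(Y)$ of finitely many differential polynomial equations over $F$ with the following properties.
\begin{enumerate}
\item Every limit of $g$ satisfies $\lambda_g$.
\item For $k$ as above, every $z\in k$ satisfying $\lambda_g$ is a limit of $g$ in $k\{\!\{w\}\!\}$.
\end{enumerate}
\end{lem}
\begin{proof}
A homomorphism $\varphi$ is a finite tuple satisfying finitely many differential equations over $F(w)$. So ``$Y$ is a limit of $g$'' is a first order formula with parameters in $F(w)$, whose only free variable lies in the residue field. By Theorem \ref{scanlon} it is equivalent, in all models of VDF, to a formula without quantifiers. In that formula the terms of the field sort involve only the parameters. Evaluating them in $F(w)$ gives $\lambda_g$. Every scaling field embeds in a model and $k\{\!\{w\}\!\}$ is a model, so both assertions follow.
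\end{proof}

\subsection{Convergence of limit functions}

The next proposition is the only place where the formal solutions of Lemma \ref{formula} are compared with $p$-adic ones.

\begin{prop}\label{transfer}
Suppose that $g$ satisfies {\rm(U)}. Let $z$ satisfy $\lambda_g$ in a differential field containing $F$ among its constants. Then $\sum_n\delta^n(z)s^n/n!$ has infinite radius of convergence for every absolute value on $F\langle z\rangle$ extending that of $F$.
\end{prop}
\begin{proof}
By Lemma \ref{formula}, $z$ is a limit, hence differentially algebraic. Choose a differentially closed field $k\supset F\langle z\rangle$ which is differentially algebraic over $F$. Extend the absolute value to $k$, and let $\widehat k$ be the completion. Lemma \ref{formula} gives $\varphi:A\to k((\xi))$, with $w=\xi^q$, such that
$$y:=\varphi(g)=y_0\xi^{\kappa}+\text{higher terms},$$
where $y_0$ is a nonzero constant multiple of $z$. It suffices to treat $y_0$. The element $y$ satisfies (U) in $\varphi(A)$, hence in a monogenic algebra $A_y$ given by polynomials $P$ and $e$. Here $F$ acts through $\iota$, and $P[\,\cdot\,]$ is formed with $D=\xi^{-q}\delta$.

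\emph{Step 1: a quasi-linear equation.} Write $y=y^\flat+\xi^MY$, where $y^\flat\in k[\xi^{\pm1}]$, $Y\in k[[\xi]]$ and $M$ is large. Expand
$$P[y^\flat+\xi^MZ]=\sum_\alpha c_\alpha\xi^{M|\alpha|}\prod_i(\delta^iZ)^{\alpha_i}.$$
As $M\to\infty$, each $c_\alpha$ tends $\xi$-adically to a fixed power of $\xi$ times $P_\alpha[y]$. Since $P_{\mathbf 1_m}[y]\ne0$, the least order $\mu$ of the $c_\alpha$ with $|\alpha|=1$ is finite and independent of $M$ for large $M$. The terms with $|\alpha|\ge2$ then have order greater than $M+\mu$. Since $Z=Y$ is a solution, $c_0$ has order at least $M+\mu$. After division, the equation $P[y^\flat+\xi^MZ]=0$ becomes
\begin{equation}\label{ql}
\cL Z=\gamma+\xi\,G(Z,\delta Z,\dots,\delta^mZ).
\end{equation}
Here $\cL\in k[\delta]$ is monic, $\gamma\in k$, and $G$ is a polynomial with coefficients in $k[[\xi]]\cap k[\xi^{\pm1}][\iota(F)]$. We also take $M>\kappa$, and so large that the leading term of $e[y^\flat+\xi^MZ]$, with $Z$ an indeterminate, is the leading term $e_0\xi^{\kappa'}$ of $e[y]$.

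\emph{Step 2: a convergent solution.} For $U\geq1$, let $H_U$ be the set of series $\sum z_ns^n/n!$ over $\widehat k$ for which the norm $\sup_n|z_n|U^{-n}$ is finite. It is a Banach algebra, because binomial coefficients are integers. The operator $d/ds$ has norm at most $U$, and integration $\int$ from $0$ has norm at most $1/U$. By Lemma \ref{basic}(1), the map $T(a)=\sum\delta^n(a)s^n/n!$ is a differential homomorphism $k\to\bigcup_UH_U$.

Apply $T$ to the coefficients in \eqref{ql} and replace $\delta$ by $d/ds$. Choose $U$ so large that the finitely many elements of $k$ involved, together with $\sigma$ and $e_0^{\pm1}$, are sent into $H_U$. If $\cL=\delta^j+\sum_{i<j}l_i\delta^i$, then
$$\cL\circ{\textstyle\int^j}=1+\sum_{i<j}T(l_i){\textstyle\int^{j-i}}.$$
The norms of the $T(l_i)$ do not increase with $U$. So for large $U$ the operator $\cL$ has a bounded right inverse $\cL^{-1}$ on $H_U$. Fix such a $U$.

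For $r>0$, let $H_{U,r}$ be the Banach algebra of power series in $\xi$ over $H_U$ which converge for $|\xi|\le r$. Since $\partial$ is bounded, \eqref{iota} shows that for small $r$ and all nonzero $a\in F$, the element $T\iota(a)-a$ lies in $H_{U,r}$ and has norm less than $|a|$. For small $r$, the map
$$Z\longmapsto\cL^{-1}\bigl(\gamma+\xi\,G(Z,\dots,\delta^mZ)\bigr)$$
is therefore a contraction of the closed unit ball of $H_{U,r}$ around $\cL^{-1}\gamma$. Its fixed point $Z$ gives a solution $\widetilde y=T(y^\flat)+\xi^MZ$ of $P[\widetilde y]=0$. The leading coefficient $T(e_0)$ of $e[\widetilde y]$ is a unit. So, after decreasing $r$, we obtain a differential homomorphism
$$\psi:A_y\longrightarrow H_{U,r}[1/\xi],\qquad \psi(y)=\widetilde y,$$
where $D$ acts on the right by $\xi^{-q}d/ds$.

\emph{Step 3: comparison of radii.} For $0<r'\le r$, compose $\psi$ with evaluation at $s=0$ and with the Gauss norm of radius $r'$ in $\xi$. This is a multiplicative seminorm which extends the absolute value of $F$. So it is a point $x_{r'}$ of $A_y$, and $\|x_{r'}\|\le Cr'^{-b}$ for some constants $C,b>0$.

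The coefficient of $\xi^{\kappa-qn}$ in $\psi(D^ny)|_{s=0}$ is $\delta^ny_0$. Hence $|(D^ny)(x_{r'})|\ge|\delta^ny_0|\,r'^{\,\kappa-qn}$. If $R_0$ is the radius of convergence of $T(y_0)$, we get
$$\rad(y,x_{r'})\le R_0\,r'^{\,q}.$$
Apply (U) with $\epsilon<q/b$ and let $r'\to0$. This gives $R_0=\infty$.
\end{proof}

\begin{cor}\label{limitE}
If $g$ satisfies {\rm(U)}, then every limit $z$ of $g$ satisfies {\rm(E)} in a monogenic algebra over $F$, where $F$ now carries the zero derivation.
\end{cor}
\begin{proof}
Choose $A_z$ so that every differential polynomial in $\lambda_g$ takes at $z$ a value which is zero or a unit. Let $x$ be a point of $A_z$. Taylor expansion at $x$ is a differential homomorphism $A_z\to\HH(x)[[s]]$, so the image $z_x$ of $z$ satisfies $\lambda_g$. By Lemma \ref{basic}(1), the Gauss norm $|\cdot|_r$ of a small radius $r$ is an absolute value on $F\langle z_x\rangle$. We have $|(\delta^nz)(x)|\le|\delta^nz_x|_r$, so Proposition \ref{transfer} applied to $z_x$ gives $\rad(z,x)=\infty$.
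\end{proof}

\begin{cor}\label{index}
If $g$ satisfies {\rm(U)}, there is an integer $N(g)\geq0$ with the following property. If $\sigma^n$ is a limit of $g$, where $\delta\sigma=1$ and $n\in\ZZ_{\ge0}$, then $n\le N(g)$.
\end{cor}
\begin{proof}
In a differentially closed field over $F$, consider the constants $\nu$ for which there are $\sigma$ and $z$ with
$$\delta\sigma=1,\qquad \sigma\,\delta z=\nu z,\qquad\lambda_g(z).$$
By quantifier elimination, this set is defined among the constants by a Boolean combination of polynomial equations over $F$, independent of the field. So it is finite or cofinite. If it were cofinite, it would contain a negative integer $-j$. Then $z=c\sigma^{-j}$ with $c$ a nonzero constant. Its Taylor series $c(\sigma+s)^{-j}$ has finite radius for every absolute value, against Proposition \ref{transfer}.
\end{proof}

\section{Continuation in residue characteristic zero}

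We show that, for an auxiliary absolute value, the Taylor series of $f$ can stop converging only where a nonpolynomial limit appears.

\subsection{A criterion for overconvergence}

Let $\Omega$ be a complete nonarchimedean field of residue characteristic $0$, and let $\delta=d/d\sigma$ on $\Omega[[\sigma]]$. For a bounded series $y=\sum y_n\sigma^n$ put
$$\|y\|=\sup_n|y_n|,\qquad\|y\|_\infty=\limsup_n|y_n|.$$
The norm $\|\cdot\|$ is multiplicative, and $\|\delta^ny\|=\sup_{j\ge n}|y_j|$.

\begin{defn}
A bounded series $y$ is \emph{persistent} if $\|y\|_\infty=\|y\|>0$. Equivalently, $y\ne0$ and $\|\delta^ny\|=\|y\|$ for all $n$. A series is \emph{overconvergent} if its radius of convergence is greater than $1$.
\end{defn}

\begin{lem}\label{over}
Let $P$ be a polynomial with overconvergent coefficients. Let $y$ be a bounded series with $P[y]=0$ and $P_{\mathbf 1_i}[y]\ne0$ for some $i$. If none of the series $\delta^ny$ and $P_\alpha[y]$ is persistent, then $y$ is overconvergent.
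\end{lem}
\begin{proof}
We start with a remark on operators. Let $\cL=\sum l_i\delta^i$ have bounded coefficients which are not persistent, and let $\gamma=\max\|l_i\|>0$. Only finitely many monomials $c\sigma^j\delta^i$ of $\cL$ have $|c|=\gamma$. Their sum $\cL_0$ is nonzero, and the coefficients of $\cL-\cL_0$ have norm less than $\gamma$. Write
\begin{equation}\label{shift}
\cL_0=\sum_{i\ge0}\sigma^{u-i}Q_i(\sigma\delta),\qquad Q_0\ne0 .
\end{equation}
The sum is finite. The polynomials $Q_i$ have Gauss norm at most $\gamma$, with equality for $i=0$. As the residue characteristic is $0$, we have $|Q_0(n)|=\gamma$ for large integers $n$. The coefficient of $\sigma^{n+u}$ in $\cL_0z$ is $\sum_iQ_i(n+i)z_{n+i}$.

Write $y=y_{\le N}+y_{>N}$ for the splitting at degree $N$.

\emph{Step 1: $\eta:=\|y\|_\infty$ is zero.} Suppose that $\eta>0$. Let $\mu$ be the maximum of $\|P_\alpha[y]\|\eta^{|\alpha|}$ over $\alpha\ne0$. Choose $\alpha$ attaining it with $|\alpha|$ as large as possible, and write $\alpha=\beta+\mathbf 1_j$. Put $\gamma=\mu\eta^{-|\alpha|}$ and
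$$\cL=\sum_i(\beta_i+1)P_{\beta+\mathbf 1_i}[y]\,\delta^i .$$
The largest norm of a coefficient of $\cL$ is $\gamma$. Taylor's formula gives
$$P_\beta[y_{\le N}]=P_\beta[y]-\cL y_{>N}+S_N,$$
where $S_N$ collects the terms of degree at least $2$ in $y_{>N}$. Since $\|y_{>N}\|\to\eta$, the maximality of $|\alpha|$ gives $\|S_N\|<\gamma\eta$ for large $N$. For large $N$ we also have $\|(\cL-\cL_0)y_{>N}\|<\gamma\eta$. The left side is overconvergent. The series $P_\beta[y]$ has norm at most $\gamma\eta$ (it is zero if $\beta=0$) and is not persistent. We conclude that $\|\cL_0y\|_\infty<\gamma\eta$.

By \eqref{shift} there is $\eta'<\eta$ such that $|y_n|\le\max\{\eta',\sup_{j>n}|y_j|\}$ for large $n$. So $\sup_{j\ge n}|y_j|$ is eventually constant, and hence equal to $\eta$. Thus $\delta^ny$ is persistent for large $n$, a contradiction.

\emph{Step 2: overconvergence.} This step is a continuation argument of the kind used in \cite{DR}. Take $\cL=\sum_iP_{\mathbf 1_i}[y]\delta^i$, and scale $P$ so that $\gamma=1$. Fix $0<\epsilon<1$ with $\epsilon\|P_\alpha[y_{\le N}]\|<1$ for all $\alpha$ and $N$. By Step 1, $y_{\le N}\to y$. So we can fix $N\ge|u|$ with the following properties:
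\begin{itemize}
\item $\|y_{>N}\|\le\epsilon$ and $\|P[y_{\le N}]\|<\epsilon$;
\item $|Q_0(n)|=1$ for $n>N$;
\item the linearization of $P$ at $y_{\le N}$ differs from $\cL_0$ by coefficients of norm less than $1$.
\end{itemize}

Let $\pi$ be the projection to the terms of degree greater than $N+u$. Let $\|\cdot\|_R$ be the Gauss norm of radius $R$, and put $\mathcal M=\sigma^uQ_0(\sigma\delta)$. On series $Z$ divisible by $\sigma^{N+1}$ and converging for $|\sigma|\le R$, where $R>1$, we have
$$\|\mathcal MZ\|_R=R^u\|Z\|_R,\qquad\|(\cL_0-\mathcal M)Z\|_R\le R^{u-1}\|Z\|_R .$$
The series $P_\alpha[y_{\le N}]$ are overconvergent. So for $R$ close to $1$ the strict inequalities above remain true with $R^{-u}\|\cdot\|_R$ in place of $\|\cdot\|$. Then
$$Z\longmapsto Z-\mathcal M^{-1}\pi P[y_{\le N}+Z]$$
is a contraction of the ball $\|Z\|_R\le\epsilon$. Its fixed point $Z$ is overconvergent and satisfies $\pi P[y_{\le N}+Z]=0$.

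The series $y_{>N}$ satisfies the same equation. If $W=Z-y_{>N}$ were nonzero, subtracting the two equations would give $\|\pi\cL_0W\|<\|W\|$. But if $n$ is the largest index with $|W_n|=\|W\|$, the coefficient of $\sigma^{n+u}$ in $\cL_0W$ has absolute value $\|W\|$. Hence $y_{>N}=Z$.
\end{proof}

\subsection{Taylor series at infinity}

\begin{convention}\label{cases}
Let $A$ be a monogenic algebra of $f\ne0$. Put $B=F[f,Df,D^2f,\dots]$ and $L=\Frac A=\Frac B$. We treat two cases together.
\begin{itemize}
\item In case (U), $f$ satisfies (U). We put $\rho_\infty=1$ and $\widetilde A=A$.
\item In case (E), $f$ satisfies (E) and $D^nf\ne0$ for all $n$. We put $\rho_\infty=\infty$. We let $\widetilde A=A[b^{\pm1}]$, with $Db=0$, and use the derivation $bD$ on it.
\end{itemize}
In both cases every $g\in B$ satisfies (U) in $\widetilde A$. Limits of $g$, and the integer $N(g)$, always refer to $\widetilde A$.
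\end{convention}

In case (E) we also need the invariants of $f$ under rescaling of the function and of the variable:
$$b_n(f)=\frac{f^{n-1}D^nf}{(Df)^n},\qquad L_0(f)=F(b_2(f),b_3(f),\dots)\subset L .$$
Give $Y_i$ the bidegree $(1,i)$, and call $g\in B$ \emph{bihomogeneous} if $g=Q[f]$ with $Q$ bihomogeneous. A quotient of two such elements of equal bidegree lies in $L_0(f)$. In particular $b_n(g)\in L_0(f)$ if $g$ is bihomogeneous and $Dg\ne0$.

Let $|\cdot|_v$ be a real absolute value on $L$ which is trivial on $F$. Embed $L$ in a complete field $\Omega$ with value group $\RR_{>0}$. For $g\in L$ put
$$\widehat g(\tau)=\sum_n\frac{D^ng}{n!}\tau^n\in\Omega[[\tau]].$$
For $g\in B$ put $\|g\|_\rho=\sup_n|D^ng|_v\rho^n$. Let $\rho_v$ be the radius of convergence of $\widehat f$. It is positive, by the proof of Lemma \ref{basic}(1).

Suppose that $\rho<\rho_\infty$ and $\|f\|_\rho<\infty$. Choose $\lambda\in\Omega$ with $|\lambda|_v=\rho$, and put $\tau=\lambda\sigma$. Then $g\mapsto\widehat g(\lambda\sigma)$ sends $B$ to bounded series in $\sigma$, and it sends $F$ to overconvergent series. So it embeds $L$ in the fraction field $E_\rho$ of the ring of bounded series. In this way $\|\cdot\|_\rho$ extends to an absolute value on $L$, trivial on $F$. The derivation $\delta=d/d\sigma$ is contractive on $E_\rho$, and it restricts to $\lambda D$.

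In case (U), $E_\rho$ is a scaling field with $w=\lambda$. In case (E), we take any $w\in\Omega$ with $0<|w|_v<1$ and send $b$ to $\lambda/w$. In both cases we get a homomorphism $\widetilde A\to E_\rho$ as in the definition of limits. So, for nonzero $g\in B$ and $c\in\Omega$ with $|c|_v=\|g\|_\rho$, the residue $\overline g$ of $\widehat g(\lambda\sigma)/c$ is a limit of $g$. The series $\widehat g(\lambda\sigma)$ is persistent if and only if $\delta^n\overline g\ne0$ for all $n$.

\begin{prop}\label{infinity}
\begin{enumerate}
\item For nonzero $g\in B$ and every real number $0<\rho\le\min\{\rho_v,\rho_\infty\}$,
$$\|g\|_\rho=\max_{n\le N(g)}|D^ng|_v\,\rho^n .$$
\item If $\rho_v<\rho_\infty$, there is a nonzero $g\in B$ whose limit $\overline g$ at $\rho=\rho_v$ satisfies $\delta^n\overline g\ne0$ for all $n$. In case {\rm(E)}, $g$ can be chosen bihomogeneous.
\end{enumerate}
\end{prop}
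\begin{proof}
Let $\rho<\min\{\rho_v,\rho_\infty\}$. Then $|D^ng|_v\rho^n\to0$. For all but countably many such $\rho$, the maximum is attained at exactly one $n$. Then $\sigma^n$ is a limit of $g$, so $n\le N(g)$ by Corollary \ref{index}. For each $j$, the inequality $|D^jg|_v\rho^j\le\max_{n\le N(g)}|D^ng|_v\rho^n$ extends to the remaining $\rho$ by continuity. This proves 1.

In 2, the series $y=\widehat f(\lambda\sigma)$ is bounded by 1, and it is not overconvergent. In case (U), let $P$ be as in Definition \ref{mono}. In case (E), the $b_n(f)$ are algebraically dependent, so $f$ satisfies a nonzero bihomogeneous equation; let $P$ be one of least degree. In both cases $P_{\mathbf 1_i}[f]\ne0$ for some $i$. By Lemma \ref{over}, one of the elements $D^nf$ or $P_\alpha[f]$ gives a persistent series. In case (E) all of these elements are bihomogeneous.
\end{proof}

\section{The linearity theorem}

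We first treat equations whose solutions are all entire. By Corollary \ref{limitE}, this describes the limits which occur in the general case.

\subsection{Equations with entire solutions}

\begin{thm}\label{entire}
Let $A$ be a reduced $D$-algebra and let $f\in A$ satisfy {\rm(E)}. Then $D^nf=0$ for some $n$.
\end{thm}
\begin{proof}
Dividing by the minimal primes, we may assume that $A$ is a domain, and then that it is monogenic. Suppose that the theorem is false. Choose a counterexample for which the transcendence degree $d$ of $L_0=L_0(f)$ over $F$ is minimal. We are in case (E) of Convention \ref{cases}. Put
$$h_n=D^nf/n!,\qquad N_0=N(f),\qquad N_1=N_0+1+N(D^{N_0+1}f).$$
Call a pair $(j,l)$ \emph{admissible} if $0\le j\le N_0<l\le N_1$. For such a pair put
$$a_n^{jl}=h_n^{\,l-j}\,h_j^{\,n-l}\,h_l^{\,j-n}\qquad(n\ge0).$$
These elements have bidegree $(0,0)$, so they lie in $L_0$. For an absolute value on $L$, the inequality $|a_n^{jl}|\le1$ says that the point $(n,\log|h_n|)$ lies on or below the line through the points with indices $j$ and $l$.

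\emph{Step 1. For every real absolute value $|\cdot|_v$ on $L_0$ which is trivial on $F$, there is an admissible pair with $|a_n^{jl}|_v\le1$ for all $n$.}

Extend $|\cdot|_v$ to $L$. If $\rho_v$ were infinite, Proposition \ref{infinity}(1) would give $D^nf=0$ for $n>N_0$. So $\rho=\rho_v$ is finite. Let $g$ be given by Proposition \ref{infinity}(2). By Corollary \ref{limitE}, $\overline g$ is again a counterexample to the theorem.

The invariant $b_n(\overline g)$ is the residue of $b_n(g)\in L_0$. So $L_0(\overline g)$ lies in the residue field of $L_0$ for $\|\cdot\|_\rho$. By the minimality of $d$, that residue field has transcendence degree $d$ over $F$. Hence $\|\cdot\|_\rho$ is trivial on $L_0$. In particular $\|b_n(f)\|_\rho=1$ for all $n$, which means that
$$\rho^n\|D^nf\|_\rho=\theta^n\|f\|_\rho,\qquad\text{where }\theta=\rho\|Df\|_\rho/\|f\|_\rho\le1 .$$
Since $|D^nf|_v\le\|D^nf\|_\rho$ and $\rho$ is the radius of convergence of $\widehat f$, we must have $\theta=1$. Now apply Proposition \ref{infinity}(1) to $f$ and to $D^{N_0+1}f$. We obtain an admissible pair with
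$$|h_j|_v\rho^j=|h_l|_v\rho^l=\|f\|_\rho\ge|h_n|_v\rho^n\qquad\text{for all }n.$$

\emph{Step 2. There is a projective variety $Z$ with function field $L_0$, covered by open sets $Z_{jl}$, such that $a_n^{jl}$ is regular on $Z_{jl}$ for all $n$.}

Choose a normal projective model $Z$ on which the finitely many $a_n^{jl}$ with $n\le N_1$ define morphisms to $\mathbb P^1$. Let $Z_{jl}$ be the open set where $a_0^{jl},\dots,a_{N_1}^{jl}$ are regular. Every point of $Z$ is the center of a discrete or trivial valuation, so these sets cover $Z$ by Step 1.

Let $v$ come from a prime divisor meeting $Z_{jl}$. The line attached to $(j,l)$ lies on or above the points with $n\le N_1$. The line given by Step 1 lies on or above all points. Both lines pass through a point with index at most $N_0$ and a point with index in $(N_0,N_1]$. So each lies on or above the other over $[N_0,N_0+1]$, and they coincide. Hence $|a_n^{jl}|_v\le1$ for all $n$, and we conclude by normality.

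\emph{Step 3: a uniform $p$-adic estimate.} The Berkovich space $Z^\an$ over $F$ is compact. Cover it by finitely many strictly affinoid domains $W$, each contained in some $Z_{jl}^\an$. On $W$ write $a_n=a_n^{jl}$.

The Shilov boundary of $W$ is finite. Its points reduce to the generic points of the reduction of $W$, which has pure dimension $d$ (\cite[Proposition 2.4.4]{Ber}; see also \cite[\S1.1]{Wan2}). So they lie on no proper subvariety of $Z$, and they are absolute values on $L_0$. Each extends to $L$ and gives a point $x$ of $A$. By (E) we have $|h_n(x)|^{1/n}\to0$, hence $|a_n(x)|^{1/n}\to0$. Therefore
\begin{equation}\label{uniform}
\lim_{n\to\infty}\ \sup_W|a_n|^{1/n}=0\qquad\text{for each }W.
\end{equation}
Fix $C\ge1$ with $\sup_W|a_0|\le C$ for each $W$.

\emph{Step 4: the contradiction.} Choose an absolute value $x$ on $L$ extending that of $F$. For it, $\widehat f$ is entire and is not a polynomial, and $g\mapsto\widehat g$ embeds $L$ in the field of meromorphic functions on the line. The Gauss norm of radius $R$ gives an absolute value $x_R$ on $L$. Its restriction to $L_0$ is a point of some $W\subset Z_{jl}^\an$. Put
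$$H_n=|h_n(x_R)|\,R^n/|h_0(x_R)| .$$
Cauchy's inequalities give $0<H_n\le1$. Let $n=n(R)$ be an index which maximizes $|h_n(x)|R^n$. Then $H_n=H_0=1$, and $n(R)\to\infty$ as $R\to\infty$. We have
$$(H_l/H_j)^l=|a_0(x_R)|\,H_l^{\,l-j}\le C .$$
So, once $n\ge N_1$,
$$|a_n(x_R)|=(H_j/H_l)^{n-l}H_l^{\,j-l}\ge C^{-n}.$$
For large $R$ this contradicts \eqref{uniform}.
\end{proof}

\subsection{Equations with a uniform radius of convergence}

\begin{thm}\label{main}
Let $A$ be a reduced $D$-algebra over $F$ and let $f\in A$. The following are equivalent.
\begin{enumerate}
\item The $F$-vector space spanned by $f,Df,D^2f,\dots$ is finite dimensional.
\item There is $r>0$ such that $\rad(f,x)\ge r$ for all points $x$ of $A$.
\item The element $f$ satisfies {\rm(U)}.
\end{enumerate}
\end{thm}
\begin{proof}
Assume 1. Since $\partial$ is bounded, $D$ is bounded on the space in question. So $|(D^nf)(x)|=O(C^n)$ with $C$ independent of $x$, which gives 2. Clearly 2 implies 3.

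Assume 3. The ring $A$ embeds in the product of its quotients by the minimal primes. So we may assume that $A$ is a domain and $f\ne0$, and then that we are in case (U) of Convention \ref{cases}. Let $Z$ be a normal projective variety over $F$ with function field $L$, and let $v$ come from a prime divisor of $Z$.

Suppose that $\rho_v<1$. Proposition \ref{infinity}(2) gives a limit $\overline g$ with $\delta^n\overline g\ne0$ for all $n$. This contradicts Corollary \ref{limitE} and Theorem \ref{entire}. Hence $\rho_v\ge1$, and Proposition \ref{infinity}(1) with $\rho=1$ gives
$$|D^nf|_v\le\max_{j\le N(f)}|D^jf|_v\qquad\text{for all }n.$$
The integer $N(f)$ does not depend on $v$. So all the $D^nf$ lie in $H^0(Z,\OO_Z(\Delta))$, where $\Delta$ is the sum of the polar divisors of $f,\dots,D^{N(f)}f$. This space is finite dimensional.
\end{proof}

Taking $F=K$ and $\partial=0$, we get the following description of $p$-adic flows.

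\begin{cor}\label{flows}
Let $D$ be an algebraic vector field on a reduced affine $K$-scheme $Y$ of finite type.
\begin{enumerate}
\item The flow of $D$ is analytic on the product of $Y^\an$ with some disc if and only if $D$ is locally finite on $\OO(Y)$.
\item The flow of $D$ is analytic on $Y^\an\times\mathbb A^{1,\an}$ if and only if $D$ is locally nilpotent on $\OO(Y)$.
\end{enumerate}
In both cases the flow consists of algebraic automorphisms of bounded degree.
\end{cor}
\begin{proof}
The conditions are necessary by Theorems \ref{main} and \ref{entire}. Conversely, choose a finite dimensional $D$-stable space of generators of $\OO(Y)$. On it the flow is $\exp(\tau D)$.
\end{proof}

\begin{rmk}
Three examples show the role of the hypotheses.
\begin{enumerate}
\item The vector field $xy\,\partial_y$ is complete on $\mathbb C^2$ and is not locally finite. So the archimedean analogue is false.
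\item If $g$ is a transcendental entire function over $K$, then $\partial_x+g(x)\partial_y$ is complete and is not locally finite. So the equation must be algebraic in the unknowns.
\item On $K[x,\varepsilon]/(\varepsilon^2)$ let $Dx=0$ and $D\varepsilon=x\varepsilon$. Then $\varepsilon$ satisfies (E), but its derivatives are linearly independent. So $A$ must be reduced.
\end{enumerate}
\end{rmk}

\section{The $p$-adic Fuchs theorem for nonlinear systems}

We now pass from a differential field to a polyannulus. Following \cite{Wan2}, we write $A^n_K(I)$ for the polyannulus $|t|\in I$ attached to a polysegment $I\subset\RR_{>0}^n$, and $K_I$ for its ring of analytic functions. For $\rho\in I$, $F_\rho$ is the completion of $K(t)$ for the $\rho$-Gauss norm.

Unless stated otherwise, $I$ is closed with nonempty interior. Then $K_I$ is a noetherian domain. A finitely generated $K_I$-module with an integrable connection is projective, and we call it a $\nabla$-module. In particular, $K_I$ has no differential ideals other than $0$ and $K_I$.

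\subsection{$\nabla$-algebras and the Robba condition}

\begin{defn}
A \emph{$\nabla$-algebra} over $A^n_K(I)$ is a finitely generated reduced $K_I$-algebra $\cA$ with commuting derivations $D_1,\dots,D_n$ extending $\partial_{t_1},\dots,\partial_{t_n}$. A \emph{point} of $\cA$ is a multiplicative seminorm $y$ whose restriction to $K_I$ is a point of $A^n_K(I)$. For $r\in\RR_{>0}^n$, we say that $\cA$ \emph{converges with radius $r$ at $y$} if
$$\lim_{|\alpha|\to\infty}|(D^\alpha f)(y)/\alpha!|\,r^\alpha=0\qquad\text{for all }f\in\cA .$$
We say that $\cA$ satisfies the \emph{Robba condition} if this holds for all $y$ and all $r$ with $r_i<|t_i(y)|$ for every $i$.
\end{defn}

For example, an integrable system $\partial y_j/\partial t_i=Q_{ij}(t,y_1,\dots,y_m)$, with $Q_{ij}$ analytic in $t$ and polynomial in $y$, defines a $\nabla$-algebra. If a $\nabla$-module $M$ satisfies the Robba condition in the usual sense, then so does every $\nabla$-algebra which is a quotient of $\Sym M$. Indeed, every point of the polyannulus with $|t|=\rho$ is dominated by the $\rho$-Gauss norm. The next theorem says that there are no other examples.

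\begin{thm}\label{embedding}
Let $\cA$ be a $\nabla$-algebra which converges with one fixed radius $r$ at all its points.
\begin{enumerate}
\item For every $f\in\cA$, the module $\sum_\alpha K_I\,D^\alpha f$ is a $\nabla$-module. Hence $\cA$ is a quotient of $\Sym M$ for some $\nabla$-module $M\subset\cA$.
\item Let $M\subset\cA$ be a $\nabla$-module, and let $\rho\in I$ and $r'<\rho$. If $\cA$ converges with radius $r'$ at all points over the $\rho$-Gauss norm, then the generic radius of $M\otimes F_\rho$ in the $i$-th direction is at least $r_i'$.
\end{enumerate}
Consequently, a $\nabla$-algebra satisfies the Robba condition if and only if it is a quotient of $\Sym M$ for a $\nabla$-module $M$ satisfying the Robba condition.
\end{thm}
\begin{proof}
Put $Q=\Frac K_I$. Each minimal prime of $\cA$ meets $K_I$ in a proper differential ideal, hence in $0$. So $\cA\subset\cA\otimes Q$. As the characteristic is $0$, the ring $\cA\otimes Q$ stays reduced after every field extension. We may assume that $r<\rho$ for all $\rho\in I$.

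For 1, put $M=\sum_\alpha K_ID^\alpha f$, $M_k=\sum_{|\alpha|\le k}K_ID^\alpha f$ and $V=M\otimes Q$. Apply Theorem \ref{main} to $(\cA\otimes F_\rho,D_i)$ over $(F_\rho,\partial_{t_i})$, for some $\rho\in I$. Linear dependence descends from $F_\rho$ to $Q$. So $D_i^{k_i}f\in\sum_{j<k_i}Q\,D_i^jf$ for some $k_i$. By induction on $|\alpha|$, the space $V$ is spanned by the $D^\alpha f$ with $\alpha_i<k_i$ for all $i$. Let $m$ be its dimension.

Let $\mathfrak m$ be a maximal ideal of $K_I$. Choose a complete algebraically closed extension $\Omega$ of $K$ and an $\Omega$-point $b$ of the polyannulus with kernel $\mathfrak m$. Let $T$ be the affinoid algebra of the closed polydisc of radius $r$ around $b$. It is a noetherian domain, flat over $K_I$. After enlarging $\Omega$, choose a generic point $b'$ of this polydisc, so that evaluation at $b'$ embeds $Q$ in $\Omega$. By the Nullstellensatz there are $\Omega$-points $y_1,\dots,y_m$ of $\cA$ over $b'$ such that evaluation gives an isomorphism
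\begin{equation}\label{eval}
V\otimes_Q\Omega\cong\Omega^m .
\end{equation}
Taylor expansion at the $y_j$ gives a $K_I$-linear map $M\to T^m$. Its determinant on a basis of $V$ does not vanish at $b'$. So $M\otimes T\to T^m$ is injective, and $M\otimes T$ is finitely generated. Hence $(M/M_k)\otimes T=0$ for some $k$. Since $b$ lies in the polydisc, flatness gives $(M/M_k)_{\mathfrak m}=0$.

The supports of the $M_{k+1}/M_k$ form a decreasing sequence of closed subsets of $\Spec K_I$, and we have shown that their intersection is empty. So $M=M_k$ for large $k$. Applying this to generators of $\cA$ proves 1.

For 2, use \eqref{eval} for $V=M\otimes Q$, with $b'$ lying over the $\rho$-Gauss norm. Then $g\mapsto\max_j|g(y_j)|$ is a norm on $M\otimes F_\rho$. For this norm $|D_i^kg/k!|\,r_i'^{\,k}\to0$ for all $g\in M$, which is the assertion.
\end{proof}

\subsection{Normal forms and local monodromy}

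We use the linear Fuchs theorem in the following form (\cite{CM}, \cite{Gac}, \cite[Corollary 3.20]{Wan1}; see also \cite[Corollary 1.15]{Shi}). Let $M$ be a $\nabla$-module over an open polyannulus which satisfies the Robba condition and whose exponent has non-Liouville differences. Then $M$ has a basis on which the $t_iD_i$ act by commuting matrices over $K$ with eigenvalues in $\ZZ_p$.

\begin{thm}\label{fuchs}
Let $\cA$ be a $\nabla$-algebra over $A^n_K(I)$ satisfying the Robba condition. Let $M\subset\cA$ be a $\nabla$-module which generates $\cA$, as provided by Theorem \ref{embedding}, and suppose that the exponent of $M$ has non-Liouville differences. Let $J$ be a closed polysegment in the interior of $I$.

Then there are an integer $N$ prime to $p$, a finitely generated $K$-algebra $\cA_0$, and commuting locally finite $K$-derivations $v_1,\dots,v_n$ of $\cA_0$ with eigenvalues in $\ZZ_p$, such that after the substitution $t_i=u_i^N$
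$$\cA\otimes_{K_I}K_{J^{1/N}}\cong\cA_0\otimes_KK_{J^{1/N}},$$
and the connection along $u_i\partial_{u_i}$ is $v_i\otimes1+1\otimes u_i\partial_{u_i}$.
\end{thm}
\begin{proof}
We may enlarge $J$ so that its interior is nonempty. By the linear theorem, $M\otimes K_J=W\otimes K_J$ for a $K$-vector space $W$ stable under the $t_iD_i$. The joint eigenvalues generate a finitely generated subgroup of $(\ZZ_p/\ZZ)^n$. Let $N$ be the order of its torsion subgroup. It is prime to $p$, because $\ZZ_p/\ZZ$ has no $p$-torsion. Put $\OO=K_{J^{1/N}}$.

After the substitution, the eigenvalues generate a free subgroup of $(\ZZ_p/\ZZ)^n$. Lift it to a subgroup $\Gamma\subset\ZZ_p^n$ with $\Gamma\cap\ZZ^n=0$. Multiplying the generalized eigenspaces of $W$ by monomials in $u$, we may assume that all eigenvalues lie in $\Gamma$. The same then holds for each $W_k=\bigoplus_{j\le k}\Sym^jW$.

Let $W'$ and $W''$ be finite dimensional spaces with commuting operators whose joint eigenvalues lie in $\Gamma$. A horizontal map $\sum_\alpha\phi_\alpha u^\alpha:W''\otimes\OO\to W'\otimes\OO$ is constant, since $\phi_\alpha\ne0$ forces $\alpha\in\Gamma$. We claim that every $\nabla$-submodule $S$ of $W'\otimes\OO$ is generated by a subspace of $W'$. Choose a joint eigenvector $e\in W'$. By induction on the dimension, the image of $S$ in $(W'/Ke)\otimes\OO$ has the form $W''\otimes\OO$. If $S$ contains $e$, the claim follows. Otherwise $S\cap\OO e=0$, so $S$ is the image of a horizontal map $W''\otimes\OO\to W'\otimes\OO$, and that map is constant.

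Apply the claim to the kernels of the maps $W_k\otimes\OO\to\cA\otimes\OO$. The kernel of the surjection $\Sym W\otimes\OO\to\cA\otimes\OO$ is then generated by an ideal $\mathfrak a\subset\Sym W$, stable under the operators. Take $\cA_0=\Sym W/\mathfrak a$.
\end{proof}

The substitution cannot be omitted, as the $\nabla$-algebra $K_I[t_1^{1/N}]$ shows. Our last result concerns the boundary of an annulus. It needs neither a Frobenius structure nor a condition on exponents.

\begin{cor}\label{monodromy}
Suppose that the residue field $\kappa_K$ of $K$ is perfect, and let $I=(\epsilon,1)$. Let $\cA$ be a finitely generated $K_I$-algebra with a derivation extending $\partial_t$, which is reduced over every closed subannulus. Suppose that there is a continuous function $r:I\to\RR_{>0}$, with $r(\rho)<\rho$ and $r(\rho)\to1$ as $\rho\to1$, such that $\cA$ converges with radius $r(|t(y)|)$ at every point $y$.

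Then there is a finite separable extension of $\kappa_K((t))$ such that, after increasing $\epsilon$, the pullback of $\cA$ to the corresponding finite \'etale cover satisfies the Robba condition.
\end{cor}
\begin{proof}
Fix generators of $\cA$. By Theorem \ref{embedding}, they and their derivatives span a $\nabla$-module over each closed subannulus. By flatness these modules glue to a vector bundle $M$ with connection on $A^1_K(I)$. Its generic radius at $\rho$ is at least $r(\rho)$, so $M$ is solvable at $1$. The local monodromy theorem without Frobenius structure \cite[Theorem 22.1.4]{Ked1} states that a solvable module satisfies the Robba condition after pullback along some finite separable extension of $\kappa_K((t))$. Over each closed subannulus of the cover, the pullback of $\cA$ is a quotient of the pullback of $\Sym M$.
\end{proof}

\end{document}
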